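\documentclass[aps,prd,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{No equal steps inside the funnel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no choice of parameters gives the funnel potential a spectrum
with constant radial spacings. For a class containing the Cornell, logarithmic,
and Martin potentials, as well as funnels with a running coupling, every ratio
of $S$-wave spacings is bounded by the same ratio for the zeros of the Airy
function. The bound is optimal, and the wave function at the origin decreases
at every radial step. For the Cornell potential, the spacings shrink in all
partial waves. These results settle, for the class considered, two conjectures
of Martin, both of which we show to be false for general concave potentials.
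They also give the smallest mass shifts that any such funnel needs in order to
accommodate the higher $\psi$ and $\Upsilon$ states.
\end{abstract}
\maketitle

\section{Introduction}

Half a century after its introduction \cite{Cornell}, the Coulomb-plus-linear
or funnel potential remains the benchmark of quarkonium spectroscopy. In 2010,
van Beveren and Rupp \cite{BR} argued that the data favor an equidistant bare
spectrum, that of a harmonic oscillator (HO), deformed by meson loops
\cite{HO}. Their case against the funnel rested on the predictions of
particular fits \cite{GI,BGS}. The same holds for their later review
\cite{BR20}, and recent coupled-channel studies \cite{Bai,BOEFT} likewise work
with specified potentials. Such comparisons leave open whether another quark
mass, string tension, or running coupling would remove the discrepancies.

Excluding this requires an inequality between radial spacings. Rigorous
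results exist for the order of levels \cite{BGM} and for purely orbital
excitations, but much less is known about radial ones. Martin, Richard, and
Taxil \cite{MRT} determined whether the spacings grow or shrink for small
perturbations of the HO. In his review \cite{Martin07}, Martin conjectured that
the $S$-wave spacings decrease for every concave potential, as the WKB
approximation suggests, and noted that proofs were lacking. He also expected
$|\psi_n(0)|$ to decrease for all $n$, which he had proved for the first step
\cite{Martin77}. A later argument for all $n$ \cite{Gupta} assumes an unproved
ordering of radial probabilities. We know of no proof of either statement for
the Cornell potential.

Here we prove both, the first in an optimal quantitative form. We use the
classical hypervirial identity \cite{Hirsch,QR} and elementary maximum
principles. The new step is to apply them to Laplace transforms of the radial
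densities, which do not oscillate, however many nodes the wave function has.

\section{Radial spacings in a general funnel}
\label{general}

In units where $\hbar$ and twice the reduced mass equal one, the normalized
radial wave functions obey
\begin{equation}
-u_n''+Wu_n=E_nu_n,\qquad W=V+\frac{L}{r^2},\qquad L=\ell(\ell+1),
\end{equation}
with $u_n(0)=0$ and $n=1,2,\ldots$ We call $V$ a \emph{funnel} if
$V(\infty)=\infty$ and, for all $r>0$,
\begin{equation}
V'(r)=\sigma+\int_0^\infty e^{-tr}\,t\rho(t)\,dt<\infty ,\qquad
\sigma\ge0,\quad \rho>0,\quad \ln\rho\ \text{convex}.
\label{class}
\end{equation}
Convergence at small $r$ forces $\rho$ to be nonincreasing, so $V$ is at most
as singular as $1/r$.

The Cornell potential has constant $\rho$. The powers $r^\beta/\beta$ with
$-1<\beta<1$, including the logarithm \cite{QR} and Martin's $r^{0.1}$
\cite{Martin07}, have $\rho=t^{-1-\beta}/\Gamma(1-\beta)$. The choice
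$\rho\propto1/\ln(2+t/\Lambda)$ gives a logarithmically running Coulomb term.
Positive multiples and sums of log-convex functions are log-convex. Hence all
confining positive combinations of these terms are funnels, for any quark mass.

For three levels $i<j<k$ with the same $\ell$, define
\begin{equation}
R_{ijk}=\frac{E_k-E_j}{E_j-E_i},\qquad
R^{\rm A}_{ijk}=\frac{a_k-a_j}{a_j-a_i},\qquad
R^{\rm HO}_{ijk}=\frac{k-j}{j-i}.
\end{equation}
Here the $-a_n$ are the zeros of $\Ai$, so that \cite{DLMF}
$a_n=2.33811$, $4.08795$, $5.52056$, $6.78671$, $7.94413,\ldots$ are the
$S$-wave levels of $V=r$. By Sturm's comparison theorem,
$R^{\rm A}<R^{\rm HO}$.

\medskip\noindent\textbf{Theorem 1.} \emph{For every funnel, $\ell=0$, and all
$i<j<k$,}
\begin{equation}
R_{ijk}\le R^{\rm A}_{ijk},\qquad u_i'(0)^2>u_j'(0)^2 .
\label{main}
\end{equation}

Thus the second, third, and fourth spacings are at most $0.8188$, $0.8839$, and
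$0.9142$ times the preceding one. The bound is optimal, since it is approached
as $\rho\to0$.

\subsection{Preliminaries}

The derivative of $\xi[u'^2+(E-W)u^2]-\xi'uu'+\frac12\xi''u^2$ is
$[\frac12\xi'''+2\xi'(E-W)-\xi W']u^2$. For smooth $\xi$ with $\xi(0)=0$ and
bounded derivatives, integration gives the hypervirial identity
\begin{equation}
\av{\tfrac12\xi'''+2\xi'(E_n-W)-\xi W'}_n=0 .
\label{hyper}
\end{equation}
For $\ell=0$, the choice $\xi=1$ gives instead the well-known formula
\begin{equation}
C_n\equiv u_n'(0)^2=\av{V'}_n=\sigma+\int_0^\infty t\rho(t)f_n(t)\,dt,
\qquad f_n(s)\equiv\av{e^{-sr}}_n .
\label{C}
\end{equation}

For any quantity $X_n$ attached to the levels, write
\begin{equation}
DX=\frac{E_k-E_j}{E_k-E_i}X_i-X_j+\frac{E_j-E_i}{E_k-E_i}X_k,\qquad
\gamma=\frac{(E_j-E_i)(E_k-E_j)}{E_k-E_i}.
\end{equation}
Note that $D$ annihilates constants. If a parameter moves the levels at rates
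$\dot E_n$, then
\begin{equation}
\dot R_{ijk}/R_{ijk}=D\dot E/\gamma .
\label{flow}
\end{equation}

We first treat \emph{regular} funnels, for which $\sigma>0$ and both $\rho$ and
$\rho'$ are bounded and decay exponentially. Up to a constant,
$V=\sigma r-\int_0^\infty e^{-tr}\rho(t)\,dt$. Taking $\ell=0$ and
$\xi=(1-e^{-sr})/2s$ in Eq.~(\ref{hyper}), we find
\begin{equation}
T_Ef_n=(E-E_n)f_n ,
\label{Tf}
\end{equation}
where
\begin{align}
T_Ew(s)={}&\sigma w'(s)+\Big(E+\frac{s^2}{4}\Big)w(s)
+\int_0^\infty\rho(t)w(s+t)\,dt\nonumber\\
&+\frac1{2s}\Big\{\sigma[w(s)-w(0)]
+\int_0^\infty t\rho(t)[w(s+t)-w(t)]\,dt\Big\}.
\end{align}
The $f_n$ are smooth, positive, and strictly decreasing. They satisfy
$f_n(0)=1$ and $f_n(s)\sim2C_n/s^3$ for $s\to\infty$.

\subsection{Ordering of the densities}

We claim that
\begin{equation}
f_j(s)<f_i(s)\qquad\text{for } s>0,\ i<j .
\label{order}
\end{equation}
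Let $M=\sup_s f_j/f_i$. The ratio is not constant, because $u_i$ and $u_j$ have
different numbers of nodes. So Eq.~(\ref{C}) gives $C_j<MC_i$. Since the ratio
tends to $C_j/C_i$ at infinity, $M$ is attained at a finite $s$.

Suppose this $s$ is positive. Then $w=Mf_i-f_j\ge0$ has $w(s)=w'(s)=0$ and
$w''(s)\ge0$. Differentiating $T_{E_i}w$ at that point and integrating by parts
in $t$, we get
\begin{equation}
(T_{E_i}w)'(s)=\sigma w''(s)+\frac1{2s^2}\Big\{\sigma w(0)
+\int_0^s t\rho(t)w(t)\,dt+\int_0^\infty J(s,t)w(s+t)\,dt\Big\},
\end{equation}
with
\begin{equation}
J(s,t)=(s+t)\big[\rho(s+t)-\rho(t)-s\rho'(t)\big]-s^2\rho'(t).
\end{equation}
As $\rho$ is convex and nonincreasing, $J\ge0$, and so $(T_{E_i}w)'(s)\ge0$.
But Eq.~(\ref{Tf}) gives $T_{E_i}w=(E_j-E_i)f_j$, whose derivative is negative.
Hence $M$ is attained only at $s=0$. Then $M=1$, and Eq.~(\ref{order}) follows.

\subsection{Convexity of the wave function at the origin}

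Next we show that $DC>0$. Put $w=Df$, so that $w(0)=0$. By Eqs.~(\ref{Tf}) and
(\ref{order}),
\begin{equation}
T_{E_j}w=\gamma(f_i-f_k),
\label{Tw}
\end{equation}
which is positive for $s>0$ and tends to zero as $s\to0$. Define
\begin{equation}
K(s)=\int_s^\infty t\rho(t)w(t)\,dt,\qquad K(0)=DC,\qquad K(\infty)=0 .
\end{equation}
Suppose $K(0)\le0$. Then $K$ attains a nonpositive global minimum at some
$s\ge0$. There $w(s)=0$. Also $w'(s)\le0$, for otherwise $K$ would decrease to
the right of $s$. For a nonincreasing $Q\ge0$, Fubini's theorem gives
\begin{equation}
-\int_s^\infty QK'\,dx=Q(\infty)K(s)+\int_s^\infty[K(s)-K(x)]\,(-dQ(x))
\le Q(\infty)K(s).
\label{fub}
\end{equation}

If $s>0$, then
\begin{equation}
T_{E_j}w(s)=\sigma w'(s)+\frac1{2s}\Big\{-\int_s^\infty QK'\,dx-K(0)\Big\},
\qquad Q(x)=\Big(1+\frac sx\Big)\frac{\rho(x-s)}{\rho(x)} .
\end{equation}
Both factors of $Q$ are nonincreasing and at least one, the second because
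$\rho$ is log-convex and nonincreasing. Since $K(s)\le0$, Eq.~(\ref{fub})
bounds the braces by $K(s)-K(0)\le0$. This contradicts Eq.~(\ref{Tw}).

If $s=0$, we take the limit in Eq.~(\ref{Tw}) and integrate by parts:
\begin{equation}
0=\frac32\sigma w'(0)+\frac12\int_0^\infty(\rho-x\rho')w\,dx
=\frac32\sigma w'(0)-\frac12\int_0^\infty QK'\,dx,\qquad
Q(x)=\frac1x-\frac{\rho'(x)}{\rho(x)} .
\end{equation}
This $Q$ is positive and strictly decreasing. The integrals converge because
$K(x)-K(0)=O(x^3)$. As $K$ is not constant, Eq.~(\ref{fub}) makes the
right-hand side strictly negative, again a contradiction. Hence $DC>0$.

\subsection{Sliding up the funnel}

For $b\ge0$, the potential $V_b(r)=V(r+b)-\sigma b$ is a regular funnel with
weight $e^{-bt}\rho(t)$. The Feynman--Hellmann theorem and Eq.~(\ref{C}) give
$dE_n/db=C_n-\sigma$. By Eq.~(\ref{flow}), $d\ln R_{ijk}/db=DC/\gamma>0$. As
$b\to\infty$, $V_b$ tends uniformly to $\sigma r$, so $R_{ijk}$ increases to
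$R^{\rm A}_{ijk}$. This proves the first inequality for regular funnels.

For a general funnel, let $V_\epsilon$ be the regular one with slope
$\sigma+\epsilon$, weight $e^{-\epsilon t}\rho(t+\epsilon)\le\rho(t)$, and
$V_\epsilon(1)=V(1)$. Then $V_\epsilon\to V$ locally uniformly on $(0,\infty)$,
and $V_\epsilon\ge V-\epsilon$ on $(0,1]$. Compactly supported trial functions
give $\limsup E_n^\epsilon\le E_n$. Conversely, $V_\epsilon$ is increasing, so
$V_\epsilon\ge\min\{V,V(r_1)\}-o(1)$ for every fixed $r_1$. Letting
$r_1\to\infty$ in the min-max principle gives $\liminf E_n^\epsilon\ge E_n$.
The bound on $R_{ijk}$ therefore survives the limit.

The eigenfunctions are bounded in $H^1$ and have uniformly small tails. As the
levels are simple, the eigenfunctions converge in $L^2$, up to sign. Thus
$f_j\le f_i$ also survives. Since $f_j\not\equiv f_i$, Eq.~(\ref{C}) gives
$C_j<C_i$. This completes the proof of Theorem~1.

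\section{Coulomb strength and orbital momentum}
\label{cornell}

More can be said for the Cornell potential $\sigma r-\alpha/r$. With reduced
mass $\mu$, it scales to
\begin{equation}
V=r-\frac\kappa r,\qquad \kappa=\alpha\,(2\mu)^{2/3}\sigma^{-1/3}.
\label{scale}
\end{equation}
The ordering theorems of Ref.~\cite{BGM} state that $E_{n+1,\ell}>E_{n,\ell+1}$
if $(r^2V')'>0$, and $E_{n+1,\ell}<E_{n,\ell+2}$ if $(V'/r)'<0$. Both apply
here, so the relative $S$--$D$ splitting
\begin{equation}
P_n=\frac{E_{n,2}-E_{n+1,0}}{E_{n+2,0}-E_{n+1,0}}
\end{equation}
lies between zero and one.

\medskip\noindent\textbf{Theorem 2.} \emph{For $\kappa>0$ and real $\ell\ge0$,
each $R_{ijk}(\kappa,\ell)$ is strictly decreasing in $\kappa$ and
nondecreasing in $\ell$, and}
\begin{equation}
\frac{(j+\ell)^{-2}-(k+\ell)^{-2}}{(i+\ell)^{-2}-(j+\ell)^{-2}}
<R_{ijk}(\kappa,\ell)<R_{ijk}(0,\ell)\le R^{\rm HO}_{ijk}.
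\label{two}
\end{equation}
\emph{Every value between the two strict bounds is taken for exactly one
$\kappa$. Each $P_n$ is strictly increasing in $\kappa$.}

\subsection{The transformed equation}

With $(c)_p$ the Pochhammer symbol, we replace the exponential by
\begin{equation}
F(z)=\sum_{p\ge0}\frac{(-z)^p}{(2\ell+1)_p},\qquad
G(z)=\frac{1-F(z)}z=\int_0^1t^{2\ell}F(tz)\,dt .
\end{equation}
For $\ell=0$ one has $F=e^{-z}$. For $\ell>0$,
$F=2\ell\int_0^1(1-t)^{2\ell-1}e^{-tz}dt$. So
\begin{equation}
H_n(s)=\av{F(sr)/r}_n
\end{equation}
is positive, strictly decreasing, and strictly convex for $s\ge0$, and vanishes
at infinity. It is entire, because $u_n$ decays faster than any exponential.
Moreover, $H_n(0)=\av{1/r}_n$, while $H_n'(0)=-1/(2\ell+1)$ does not depend on
$n$.

Put $z=sr$ and $\xi=[1-F(z)]/2s$. The expression averaged in Eq.~(\ref{hyper})
becomes $-E_nF'+\kappa I_1/r+I_2/(rs^2)+sI_3/r$, where
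\begin{align}
I_1&\equiv-F'-\tfrac12G=F-(2\ell+\tfrac12)G,\nonumber\\
I_2&\equiv z^2F'-\tfrac12z^2G
=-z^2F''-(2\ell+\tfrac12)zF'+\ell(F-1)-\tfrac12z,\\
I_3&\equiv-\tfrac14zF'''+L(F'+G)/z=-\tfrac14zF'+\ell I_1 .\nonumber
\end{align}
The first two equalities follow from $zF'+(2\ell+z)F=2\ell$ and its derivative.
In the third, the coefficient of $(-z)^p/(2\ell+1)_p$ on either side is
$-(p+1)(p-2\ell)/[4(p+2\ell+1)]$. Averaging, we obtain
\begin{equation}
A_EH_n=\frac1{2s}+(E_n-E)H_n' ,
\label{AH}
\end{equation}
where
\begin{equation}
A_Ey=-y''-\Big(\frac{4\ell+1}{2s}+E+\frac{s^2}4\Big)y'+q(s)y
+\int_{[0,s)}[y(s)-y(x)]\,m_s(dx),
\end{equation}
\begin{equation}
q(s)=\frac{\kappa+\ell s}{4\ell+2},\qquad
m_s(dx)=\frac{\ell}{s^2}\,\delta_0(dx)
+\Big(2\ell+\frac12\Big)\Big(\ell+\frac\kappa s\Big)\Big(\frac xs\Big)^{2\ell}dx,
\end{equation}
and $\delta_0$ is the unit mass at $x=0$. The function $q$ is positive and
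nondecreasing. The measure $m_s$ is positive and, at fixed $x$, nonincreasing
in $s$.

\subsection{Two comparison properties}

Let $y$ be entire and real on the real axis, with $y'(0)=0$ and $y(\infty)=0$.
Put $g=A_Ey$, so that
\begin{equation}
g(0)=-\tfrac32(\ell+1)y''(0)+q(0)y(0).
\label{g0}
\end{equation}

(a) \emph{If $g\ge0$ and $g\not\equiv0$, then $y\ge0$ and $y(0)>0$.}

At a negative global minimum of $y$, whether interior or at $s=0$, one would
have $g<0$. So $y\ge0$. If $y(0)=0$, then $y=cs^p+\cdots$ with $c>0$ and
$p\ge2$. This gives $g=-c(p-\frac12)(p+2\ell)s^{p-2}+\cdots$, which is negative
near zero. So $y(0)>0$.

(b) \emph{If in addition $g$ is strictly decreasing, then $y$ is
nonincreasing.}

Otherwise, $y(s_2)-y(s_1)$ has a positive maximum over $0\le s_1\le s_2$. It is
attained, because $y\ge0$ and $y(\infty)=0$. Then $s_1$ minimizes $y$ on
$[0,s_2]$, and $s_2$ maximizes $y$ on $[s_1,\infty)$. Hence
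\begin{align}
g(s_2)&\ge q(s_2)y(s_2)+\int_{[0,s_1)}[y(s_2)-y(x)]\,m_{s_2}(dx)\nonumber\\
&\ge q(s_1)y(s_1)+\int_{[0,s_1)}[y(s_1)-y(x)]\,m_{s_1}(dx)\ \ge\ g(s_1).
\end{align}
In the first step we dropped the nonnegative contribution from $x\ge s_1$. The
second uses $y(s_1)-y(x)\le0$ and $m_{s_2}\le m_{s_1}$. If $s_1=0$, the
integrals are empty and the last step is Eq.~(\ref{g0}). The result contradicts
the strict decrease of $g$.

\subsection{Proof of Theorem 2}

By Eq.~(\ref{AH}), $A_{E_i}(H_i-H_k)=-(E_k-E_i)H_k'$, which is positive and
strictly decreasing. Property (b) gives $H_k'\ge H_i'$. Therefore
\begin{equation}
A_{E_j}DH=\gamma(H_k'-H_i')\ge0 ,
\end{equation}
and the right-hand side does not vanish identically. Property (a) gives
$DH\ge0$ and $D\av{1/r}>0$. Since $\partial E_n/\partial\kappa=-\av{1/r}_n$,
Eq.~(\ref{flow}) shows that $R_{ijk}$ strictly decreases with $\kappa$.

For $\ell>0$, $zF(z)$ is bounded and tends to $2\ell$. Thus
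$sH_n(s)\to2\ell\av{r^{-2}}_n$, and so $D\av{r^{-2}}\ge0$. Since
$\partial E_n/\partial L=\av{r^{-2}}_n$, the ratio is nondecreasing in $\ell$.
By continuity, this extends to $\ell=0$ and to $\kappa=0$.

Two limits remain. For $\kappa\to\infty$, rescaling $r$ leaves the Coulomb
problem plus $\kappa^{-3}r$. By the min-max principle,
$E_n/\kappa^2\to-1/[4(n+\ell)^2]$, which gives the lower bound in
Eq.~(\ref{two}).

For $\kappa=0$, setting $r=L^{1/3}x$ turns the Hamiltonian into
$L^{1/3}(-L^{-1}\partial_x^2+x+x^{-2})$. The potential $x+x^{-2}$ has a single,
nondegenerate minimum at $x_0=2^{1/3}$. In the variable $v=L^{1/4}(x-x_0)$,
after subtraction of the minimum and rescaling of the energy, the operator
tends locally uniformly to an oscillator. Dirichlet--Neumann bracketing at
large fixed $|v|$ then gives convergence of each level. Hence
$R_{ijk}(0,\ell)\to R^{\rm HO}_{ijk}$ as $\ell\to\infty$. Monotonicity and
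continuity now yield Eq.~(\ref{two}) and the uniqueness of $\kappa$.

For the last statement, put $h_{n,\ell}=\av{e^{-sr}/r}_{n,\ell}$, and let
$A^0_E$ be the operator $A_E$ at $\ell=0$. Using $\xi=(1-e^{-sr})/2s$ in
Eq.~(\ref{hyper}) for arbitrary $\ell$, we find
\begin{equation}
A^0_{E_{n,\ell}}h_{n,\ell}=\frac1{2s}-\frac Ls\int_0^sx\,h_{n,\ell}(x)\,dx .
\end{equation}
Write $\Delta=E_{n+2,0}-E_{n+1,0}$ and
$y=(1-P_n)h_{n+1,0}+P_nh_{n+2,0}-h_{n,2}$. Then $y'(0)=0$, and
\begin{equation}
A^0_{E_{n,2}}y=P_n(1-P_n)\Delta\,(h_{n+2,0}'-h_{n+1,0}')
+\frac6s\int_0^sx\,h_{n,2}(x)\,dx>0\qquad(s>0).
\end{equation}
By (a), $\partial P_n/\partial\kappa=y(0)/\Delta>0$. This completes the proof.

\section{Concavity is not enough}

Some condition like Eq.~(\ref{class}) is needed, because both of Martin's
conjectures fail for the increasing concave potential
\begin{equation}
V(r)=\min\{S(r-d),\,r-d\},
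\end{equation}
with $S$ large and $d$ suitably chosen. Write $\Ai(-\eta)=N\cos\theta$ and
$\Bi(-\eta)=N\sin\theta$. For $\eta\to\infty$ one has
$\theta'\sim-\sqrt\eta$ and $N^2\sim1/(\pi\sqrt\eta)$ \cite{DLMF}. For $r<d$,
the regular $S$-wave solution is
\begin{equation}
\phi(x)=\Ai(x)\sin\theta-\Bi(x)\cos\theta,\qquad x=S^{1/3}(r-d)-ES^{-2/3},
\end{equation}
with $\theta$ evaluated at $\eta=S^{1/3}d+ES^{-2/3}$. For $r>d$, the decaying
solution is $B\Ai(r-d-E)$. The two match if
\begin{equation}
\phi'(x)\Ai(-E)-S^{-1/3}\phi(x)\Ai'(-E)=0\qquad\text{at }x=-ES^{-2/3}.
\label{match}
\end{equation}

Let $S\to\infty$ with $d/S\to1$, so that $d\theta/dE\to-1$. A vanishingly small
adjustment of $d$ makes $\phi'(0)=0$ at $E=3$. Up to sign, the left-hand side of
Eq.~(\ref{match}) then converges, together with its $E$ derivative, to a
nonzero multiple of $\sin(E-3)\Ai(-E)$. For large $S$, there are thus exactly
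three levels in $[2,4.5]$, close to $2.338$, $3$, and $4.088$. Their spacings
\emph{increase}.

The squared norm from $r<d$ equals
$S^{-1/3}[x\phi^2-\phi'^2]_{r=0}^{r=d}\sim S^{1/3}/\pi$. That from $r>d$ is of
order $B^2$. Matching gives $B$ of order $S^{1/3}$ for the first level, and
$B=O(1)$ for the second. So $u'(0)^2/S=\av{V'}/S$ tends to $0$ for the first and
to $1$ for the second. The wave function at the origin increases as well.

\section{Funnel, oscillator, and meson loops}

Let the physical $S$-wave masses be $M_n=E_n+\delta_n$, with the rest masses
included in $E_n$. The shifts $\delta_n$ contain meson loops and every other
correction, and we assume nothing about them. Define the excess
\begin{equation}
X=M_k-M_j-R^{\rm A}_{ijk}(M_j-M_i).
\end{equation}
Theorem~1 gives
$(\delta_k-\delta_j)+R^{\rm A}_{ijk}(\delta_i-\delta_j)\ge X$. Hence, for every
funnel,
\begin{equation}
\max_{n=i,j,k}\delta_n-\min_{n=i,j,k}\delta_n\ \ge\ \frac{X}{1+R^{\rm A}_{ijk}} .
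\label{spread}
\end{equation}
For $X>0$ this cannot be improved, since a linear potential with
$\delta_i=\delta_k$ attains it.

For an equidistant spectrum of free frequency, the smallest spread is the
modulus of the same expression with $R^{\rm HO}$ in place of $R^{\rm A}$. That
expression decreases with $R$. Consequently, \emph{whenever the observed ratio
is at least $R^{\rm HO}$, the HO needs a strictly smaller spread of shifts than
every funnel}.

Table~\ref{tab} shows four such cases. The input masses \cite{PDG}, in MeV, are
$3686.1$, $4040\pm4$, and $4415\pm5$ for the $\psi$ states, and $10023.4$,
$10355.1$, $10579.4\pm1.2$, and $10885.2^{+2.6}_{-1.6}$ for the $\Upsilon$
states.

\begin{table}[htbp]
\caption{Upper limit on $M_k$ for any funnel with a common shift, excess $X$,
and smallest spread of shifts, in MeV. The last two rows use the candidates
advocated in Ref.~\cite{BR}, which are not established.}
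\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
States & $ijk$ & $R^{\rm A}$ & Limit & $X$ & Spread, funnel & Spread, HO\\
\hline
$\psi(2S)$, $\psi(4040)$, $\psi(4415)$ & 234 & 0.8838 & 4353 & $62\pm9$ & 33 & 11\\
$\Upsilon(3S)$, $\Upsilon(4S)$, $\Upsilon(10860)$ & 345 & 0.9141 & 10784 & $101\pm4$ & 53 & 41\\
$\psi(2S)$, $\psi(4040)$, $\psi(4790)$ & 235 & 1.6917 & 4639 & 151 & 56 & 14\\
$\Upsilon(2S)$, $\Upsilon(3S)$, $\Upsilon(10735)$ & 234 & 0.8838 & 10648 & 87 & 46 & 24\\
\end{tabular}
\end{ruledtabular}
\end{table}

Theorem~2 bears on two further points raised in Ref.~\cite{BR}. First, at fixed
$\alpha$ and $\sigma$, the parameter $\kappa$ grows with the quark mass. So two
flavors of different mass can never share two successive radial spacings, and a
universal frequency is impossible in the Cornell potential. Second, the
$S$--$D$ splittings of the funnel were found there to be too small. Enlarging
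them relative to the $S$-wave spacing requires a larger $\kappa$, which lowers
every $R_{ijk}$. No refit can ease both discrepancies at once.

These results have limits. The table depends on the stated assignments, and on
taking the listed resonance masses as level positions. For instance, the first
row is evaded if $\psi(4230)$ is the $4S$ state. The HO is not favored
everywhere either. The ratio $0.60$ for $J/\psi$, $\psi(2S)$, and $\psi(4040)$
lies in the Cornell range, whereas the HO needs a spread of 118~MeV. With the
spacing fixed at the 380~MeV of Ref.~\cite{BR}, the HO spreads in the first two
rows become 31 and 230~MeV. So we do not establish a universal frequency, nor
do we compute the loops. Finally, relativistic kinematics, spin forces, and
potentials outside Eq.~(\ref{class}), such as exponentially screened ones, are
covered only through the $\delta_n$.

\section{Conclusion}

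The failure of the funnel to produce constant radial spacings, argued in
Ref.~\cite{BR} from particular fits, is a theorem. For every potential of the
form (\ref{class}) and every quark mass, the $S$-wave spacings shrink at least
as fast as those of the Airy zeros. For the Cornell potential they shrink in
every partial wave. With the usual assignments, the higher vector quarkonia
therefore require shifts that differ between levels by at least about 33~MeV in
charmonium and 53~MeV in bottomonium, whichever of these funnels is used.

\begin{thebibliography}{99}
\bibitem{Cornell} E.~Eichten \emph{et al.}, Phys.\ Rev.\ Lett.\ \textbf{34}, 369 (1975).
\bibitem{BR} E.~van Beveren and G.~Rupp, \emph{Light and heavy at the end of the funnel}, arXiv:1009.1778.
\bibitem{HO} E.~van Beveren, C.~Dullemond, and G.~Rupp, Phys.\ Rev.\ D \textbf{21}, 772 (1980);
E.~van Beveren, G.~Rupp, T.~A.~Rijken, and C.~Dullemond, Phys.\ Rev.\ D \textbf{27}, 1527 (1983).
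\bibitem{GI} S.~Godfrey and N.~Isgur, Phys.\ Rev.\ D \textbf{32}, 189 (1985).
\bibitem{BGS} T.~Barnes, S.~Godfrey, and E.~S.~Swanson, Phys.\ Rev.\ D \textbf{72}, 054026 (2005).
\bibitem{BR20} E.~van Beveren and G.~Rupp, \emph{Modern meson spectroscopy: the fundamental role of unitarity}, arXiv:2012.03693.
\bibitem{Bai} Z.-Y.~Bai \emph{et al.}, \emph{Unquenched charmonium and beyond}, arXiv:2602.19887.
\bibitem{BOEFT} N.~Brambilla, A.~Mohapatra, T.~Scirpa, and A.~Vairo, arXiv:2604.12603.
\bibitem{BGM} B.~Baumgartner, H.~Grosse, and A.~Martin, Phys.\ Lett.\ B \textbf{146}, 363 (1984); Nucl.\ Phys.\ B \textbf{254}, 528 (1985).
\bibitem{MRT} A.~Martin, J.-M.~Richard, and P.~Taxil, Nucl.\ Phys.\ B \textbf{329}, 327 (1990).
\bibitem{Martin07} A.~Martin, \emph{Status of the heavy quark systems}, arXiv:0705.2353, Secs.~3--5.
\bibitem{Martin77} A.~Martin, Phys.\ Lett.\ B \textbf{70}, 192 (1977).
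\bibitem{Gupta} V.~Gupta and G.~S\'anchez-Col\'on, arXiv:0907.4786.
\bibitem{Hirsch} J.~O.~Hirschfelder, J.\ Chem.\ Phys.\ \textbf{33}, 1462 (1960).
\bibitem{QR} C.~Quigg and J.~L.~Rosner, Phys.\ Rep.\ \textbf{56}, 167 (1979).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Secs.~9.8 and 9.9.
\bibitem{PDG} S.~Navas \emph{et al.} (Particle Data Group), Phys.\ Rev.\ D \textbf{110}, 030001 (2024).
\end{thebibliography}
\end{document}
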